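# A maximum principle proof of large time convergence for semilinear equations with quadratic growth in the gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robertson and Xing proved that solutions of a class of semilinear parabolic equations, on a general domain and with possible degeneracy at the boundary, converge to a solution of the ergodic equation. The convergence holds pointwise, for gradients, and in the sense of the associated backward stochastic differential equations. We give a short proof of the full theorem. It rests on one explicit barrier, which shows that the unbounded part of the error decays exponentially. The proof uses no invariant measure and no ergodic theorem. In a separate section we use the same barrier to show that all the limits are exponentially fast.

## 1. The theorem

Let $E\subseteq\mathbb R^d$ be open and connected. Let $A,\bar A$ (symmetric matrices), $B$ (a vector) and $V$ (a scalar) be $C^1$ functions on $E$. Assume that $A$ is positive definite at each point and that
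$$\kappa A\le \bar A\le\bar\kappa A$$
for constants $0<\kappa\le\bar\kappa$. Define the nonlinear operator $F$ and its linearization at $f$ by
$$F[u]=\tfrac12\operatorname{tr}(AD^2u)+\tfrac12\nabla u^\top\bar A\nabla u+B\cdot\nabla u+V,$$
$$L^fu=\tfrac12\operatorname{tr}(AD^2u)+(B+\bar A\nabla f)\cdot\nabla u .$$

For a continuous function $f$, we write $f\to\infty$ if every set $\{f\le r\}$ is compact, and $f\to-\infty$ if $-f\to\infty$. The letter $C$ denotes a constant that may change from line to line.

We assume that there are $\phi,\psi\in C^2(E)$, $\delta>1$ and $\alpha>0$ such that:

- **(H1)** $\phi\ge0$, $\ \phi\to\infty$, $\ \phi-\psi\to\infty$, $\ F[\phi]\to-\infty$ and $F[\psi]\to\infty$.
- **(H2)** $F[\delta\phi]+\alpha(\delta\phi-\psi)\le C$.

The theorem compares the following two solutions.

- **(S1)** A pair $(\hat v,\hat\lambda)\in C^2(E)\times\mathbb R$ with $F[\hat v]=\hat\lambda$, such that the diffusion $X$ generated by $L:=L^{\hat v}$ is recurrent. That is, from any starting point, $X$ almost surely does not explode and hits every ball in $E$.
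- **(S2)** A solution $v\in C^{1,2}((0,\infty)\times E)\cap C([0,\infty)\times E)$ of $\partial_tv=F[v]$, with $|v(0,\cdot)|\le\phi+C$ and $\sup_{[0,T]\times E}(v-\phi)<\infty$ for each $T$.

Write $\mathbb E^x$ for expectation when $X_0=x$, and put
$$h(t,x)=v(t,x)-\hat\lambda t-\hat v(x).$$

**Theorem 1.** *Under these assumptions the following hold.*

*(a) There is a constant $c$ such that $h(t,\cdot)\to c$ and $\nabla h(t,\cdot)\to0$ locally uniformly in $E$ as $t\to\infty$.*

*(b) For each $t\ge0$, locally uniformly in $x\in E$ as $T\to\infty$,*
$$\mathbb E^x\int_0^t(\nabla h^\top\bar A\nabla h)(T-s,X_s)\,ds\to0,\qquad \mathbb E^x\sup_{0\le s\le t}|h(T,x)-h(T-s,X_s)|\to0 .$$

This contains both main theorems of Robertson and Xing [RX]: part (a) gives their Theorem 2.11 and part (b) gives their Theorem 2.9. Indeed, (H1) and (H2) are among their Assumptions 2.2, 2.6 and 2.8, with $\phi=\phi_0$ and $\psi=\psi_0$. Conditions (S1) and (S2) are the properties by which they single out $\hat v$ and $v$, except that they require ergodicity, which implies recurrence. Their theorems on $\mathbb R^d$ and on positive definite matrices are special cases, obtained by checking the assumptions.

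Like the two theorems of [RX], Theorem 1 concerns given solutions. Existence is a separate question, which [RX] settle by adapting [KS, I, GR, IS], and we do not revisit it. Every global estimate on $v$ and $\hat v$ that we need beyond (S1) and (S2) is proved below.

## 2. Earlier proofs and what is new

Ichihara and Sheu [IS] proved part (a) for $E=\mathbb R^d$ and $A=I$. For the model equation $u_t-\Delta u+|\nabla u|^m=f$ on $\mathbb R^d$ there are analytic proofs of large time convergence [BQR, QR]. They do not cover general domains, degenerating coefficients or part (b).

The only earlier proof of the full theorem that we know is that of [RX]. It uses:

1. bounds on $\hat v$, and exponential integrability under the invariant density, taken from [I, IS];
2. a second, time-inhomogeneous diffusion whose drift involves $\nabla v$, with non-explosion and moment estimates for it (Lemmas 4.1 and 4.5);
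3. a uniform integrability argument (Corollary 4.4);
4. Pinchover's ergodic theorems for unbounded functions (Remark 4.2);
5. a version of (b) averaged over the invariant density, upgraded by equicontinuity for an auxiliary equation (Proposition 4.6 and Lemma 4.7);
6. for (a), a repetition of the proofs of Proposition 4.3 and Theorems 4.1 and 1.4 of [IS].

Much of this is needed because the available bound on $h$ is an unbounded function of $x$, which must then be integrated. Our main observation is that a direct comparison with an explicit barrier gives
$$|h(t,x)|\le M\bigl(1+e^{-\alpha t}W(x)\bigr),\qquad W=\delta\phi-\hat v+\text{const}.\tag{$*$}$$
Every large time limit of $h$ is therefore **bounded**, and the maximum principle produces a constant limit. The same barrier then gives convergence in the supremum norm weighted by $W$, from which (b) follows by Itô's formula. Of the list above, only the pointwise bounds on $\hat v$ remain, and we prove them in a few lines.

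We do not use three hypotheses of [RX]: that $E$ is star shaped, their Assumption 2.4, and the bound $\inf(\psi_0+K\phi_0)>-\infty$. The barrier also leads to a rate, which [RX] do not give.

**Theorem 2.** *Under the same assumptions there are $C,\gamma>0$ such that*
$$|h(t,x)-c|\le Ce^{-\gamma t}\bigl(1+|\delta\phi(x)-\psi(x)|\bigr)\qquad(t\ge0,\ x\in E).$$
*Moreover, all four limits in Theorem 1 are exponentially fast, locally uniformly in $x$.*

Under the hypotheses of [RX], the weight is at most $C(1+\phi)$. Exponential rates are known in other settings, for example for nonlinearities that are Lipschitz in the gradient [HMR, HL] and for relative value iteration [AP]. We know of no earlier rate under (H1) and (H2).

**Sources of ideas.** The exponential inequality in (2) below and the bounds (3) are known from [I, IS]. Our comparison principle is an analytic version of [RX, Proposition 2.7]. The factor $e^{\alpha t}$ appears in the moment estimate of [RX, Lemma 4.5], but the decay it provides is discarded there. Estimate $(*)$ is a nonlinear analogue of the Foster–Lyapunov bound [MT]. Step 3 follows the strong maximum principle scheme of [BS], also used in [BQR, QR].

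## 3. Proof of Theorem 1

### Preliminaries

Expanding the square gives
$$F[f+u]-F[f]=L^fu+\tfrac12\nabla u^\top\bar A\nabla u.\tag{1}$$
We also have $L^fe^{\kappa u}=\kappa e^{\kappa u}(L^fu+\frac\kappa2\nabla u^\top A\nabla u)$ and $0\le\kappa A\le\bar A$. Hence
$$L^f(g-f)\le F[g]-F[f],\qquad L^fe^{\kappa(g-f)}\le\kappa e^{\kappa(g-f)}\bigl(F[g]-F[f]\bigr).\tag{2}$$

By (1), $h$ solves $\partial_th=G[h]$, where
$$G[u]:=F[\hat v+u]-\hat\lambda=Lu+\tfrac12\nabla u^\top\bar A\nabla u\ \ge\ Lu .$$
We call $u$ a *supersolution* if $\partial_tu\ge G[u]$ and a *subsolution* if $\partial_tu\le G[u]$.

Besides Itô calculus we use two textbook facts. The first is also used in [RX].

- **Interior estimates** [LSU, Theorems V.3.1 and IV.10.1]. Suppose a classical solution of $\partial_tu=G[u]$ is bounded on $(0,\infty)\times K$ for every compact $K\subset E$. Then $u,\partial_tu,\nabla u,D^2u$ are bounded and uniformly continuous on $[1,\infty)\times K$ for every such $K$.
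- **Strong minimum principle** [F, Chapter 2]. If $g\in C^{1,2}(\mathbb R\times E)$ satisfies $\partial_tg\ge Lg$ and attains its infimum at a point $(0,x_0)$, then $g(0,\cdot)$ is constant.

### Step 1. A Lyapunov function

We first show that
$$\psi-C\le\hat v\le\phi+C.\tag{3}$$
By (H1) there is a compact set $K_0\subset E$, containing a ball, outside which $F[\phi]<\hat\lambda<F[\psi]$.

By (2), the function $Y=e^{\kappa(\phi-\hat v)}$ satisfies $LY\le0$ outside $K_0$. The hitting time $\tau$ of $K_0$ is finite by recurrence, and $Y(X_{t\wedge\tau})$ is a positive local supermartingale. So $Y(x)\ge\mathbb E^xY(X_\tau)\ge\min_{K_0}Y>0$, which is the upper bound.

For $\varepsilon>0$, let $Z=e^{\kappa(\hat v-\psi)}+\varepsilon(\phi-\psi)$. Since $Z\to\infty$, it has a minimum point, and there $L^\psi Z\ge0$. By (2), $L^\psi Z<0$ outside $K_0$. Thus $Z\ge\min_{K_0}Z$ on $E$, and letting $\varepsilon\downarrow0$ gives the lower bound.

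Now put $W=\delta\phi-\hat v+C_0$. By the upper bound in (3), we can choose $C_0$ so that $W\ge1+(\delta-1)\phi$. Since $G[W]=F[\delta\phi]-\hat\lambda$, hypothesis (H2) and the lower bound in (3) give a constant $b\ge\min W$ with
$$W\ge1,\qquad W\to\infty,\qquad LW\le G[W]\le\alpha(b-W).\tag{4}$$
From (S2) and (3) we also get
$$W-h\ge(\delta-1)\phi-C_T\ \text{ on }[0,T]\times E,\qquad h(0,\cdot)\ge-2\phi-C\ge-CW.\tag{5}$$

### Step 2. The barrier

**Lemma 3 (comparison).** *Let $f,g$ be continuous on $[s,T]\times E$. Suppose that on $(s,T]\times E$ they are a classical subsolution and supersolution, respectively, and that $W-f\to\infty$ on $[s,T]\times E$. If $f\le g$ at time $s$, then $f\le g$ on $[s,T]\times E$.*

*Proof.* By (4), $\Phi=W+\alpha bt$ satisfies $\partial_t\Phi>G[\Phi]$. For $\varepsilon>0$, the function
$$Z=e^{\kappa(g-f)}+\varepsilon(\Phi-f)$$
attains its minimum on $[s,T]\times E$. Applying (2) with base function $\hat v+f$ gives $(\partial_t-L^{\hat v+f})Z>0$ for $t>s$. So the minimum is attained at time $s$, and $Z\ge1+\varepsilon\min(\Phi-f)$ everywhere. Letting $\varepsilon\downarrow0$ gives $e^{\kappa(g-f)}\ge1$. ∎

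**Lemma 4 (barrier).** *Let $s,t\ge0$ and $k\in\mathbb R$.*

*(i) If $h(s,\cdot)\le k+\theta W$ with $0\le\theta\le1$, then $h(s+t,\cdot)\le k+\theta(b+e^{-\alpha t}W)$.*

*(ii) If $h(s,\cdot)\ge k-\theta W$ with $\theta\ge0$, then $h(s+t,\cdot)\ge k-\theta(b+e^{-\alpha t}W)$.*

*Proof.* Let
$$U(t,x)=b+e^{-\alpha t}(W(x)-b).$$
Then $U(0,\cdot)=W$ and $0<U\le b+e^{-\alpha t}W$. By (4), $\partial_tU\ge e^{-\alpha t}G[W]$. For a real number $\sigma$,
$$G[\sigma W]-\sigma G[W]=\tfrac12(\sigma^2-\sigma)\nabla W^\top\bar A\nabla W .$$
This is nonpositive for $0\le\sigma\le1$ and nonnegative for $\sigma\le0$. Taking $\sigma=\pm\theta e^{-\alpha t}$ shows that $k+\theta U$ is a supersolution in case (i), and that $k-\theta U$ is a subsolution in case (ii).

Shift these functions in time by $s$ and compare them with $h$ using Lemma 3. Its growth condition holds by (5) in case (i), and because $U>0$ in case (ii). ∎

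By (5) we have $-CW\le h(0,\cdot)\le C+W$. Lemma 4 with $s=0$ therefore proves $(*)$ for some $M\ge1$.

### Step 3. Proof of (a)

The set $K_1=\{W\le b+1\}$ is compact and nonempty. Define
$$c=\liminf_{t\to\infty}\ \min_{K_1}h(t,\cdot),$$
which is finite by $(*)$, and choose $t_n\to\infty$ realizing this lower limit.

By $(*)$, the interior estimates apply to $h$. Along a subsequence, $h(t_n+\cdot,\cdot)$ converges in $C^{1,2}_{\rm loc}(\mathbb R\times E)$ to a function $g$. By $(*)$, the equation and the definition of $c$,
$$|g|\le M,\qquad\partial_tg\ge Lg,\qquad g\ge c\ \text{ on }\mathbb R\times K_1,\qquad\min_{K_1}g(0,\cdot)=c .$$

Because $g$ is bounded, for $\varepsilon>0$ the function $Z=g+\varepsilon\bigl(W+\alpha\sqrt{1+t^2}\bigr)$ attains its minimum on $\mathbb R\times E$. For $x\notin K_1$, (4) gives
$$(\partial_t-L)Z\ge\varepsilon\alpha(W-b-1)>0 .$$
So the minimum lies in $\mathbb R\times K_1$, where $Z\ge c$. Letting $\varepsilon\downarrow0$ shows that $g\ge c$ everywhere. By the strong minimum principle, $g(0,\cdot)\equiv c$. In other words, $h(t_n,\cdot)\to c$ locally uniformly.

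Now set
$$\omega(t)=\sup_{x\in E}\frac{|h(t,x)-c|}{W(x)} .$$
At time $t_n$, the quotient tends to $0$ uniformly on each compact set $\{W\le r\}$. Outside that set it is at most $(M+|c|)/r+Me^{-\alpha t_n}$, by $(*)$. Hence $\omega(t_n)\to0$.

Once $\omega(t_n)\le1$, Lemma 4 with $k=c$ and $\theta=\omega(t_n)$ gives $\omega(t)\le(1+b)\,\omega(t_n)$ for all $t\ge t_n$. Therefore
$$\omega(t)\to0\qquad\text{as }t\to\infty.\tag{6}$$

On each compact set, $D^2h$ is bounded uniformly in $t\ge1$. For $x$ in a compact set and all small $r>0$, Taylor's formula then gives $|\nabla h(t,x)|\le C(\omega(t)/r+r)$. So on that set, for large $t$,
$$|\nabla h(t,\cdot)|\le C\sqrt{\omega(t)}.\tag{7}$$
Together, (6) and (7) prove (a).

### Step 4. Proof of (b)

Fix $t\ge0$ and let $T>t$. For $0\le s\le t$, Itô's formula and the equation $\partial_th=G[h]$ give
$$h(T-s,X_s)-h(T,x)=N_s-\tfrac12I_s,\qquad I_s=\int_0^s(\nabla h^\top\bar A\nabla h)(T-r,X_r)\,dr.\tag{8}$$
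Here $N$ is a continuous local martingale with $N_0=0$, and $\langle N\rangle\le I/\kappa$ because $\kappa A\le\bar A$.

Let $\tau_n=t\wedge\inf\{s:W(X_s)\ge n\}$. Then $N$ stopped at $\tau_n$ is a martingale, and $\tau_n\uparrow t$ because $X$ does not explode. Since $LW\le\alpha b$, we have $\mathbb E^xW(X_{\tau_n})\le W(x)+\alpha bt$.

Take expectations in (8) at $\tau_n$, use $|h-c|\le\omega W$, and let $n\to\infty$. Monotone convergence gives
$$\tfrac12\,\mathbb E^xI_t\le\bigl(2W(x)+\alpha bt\bigr)\sup_{r\ge T-t}\omega(r).\tag{9}$$
By (8) and Doob's $L^2$ inequality,
$$\mathbb E^x\sup_{s\le t}|h(T,x)-h(T-s,X_s)|\le\tfrac12\,\mathbb E^xI_t+2\bigl(\mathbb E^xI_t/\kappa\bigr)^{1/2}.\tag{10}$$
By (6), the right sides of (9) and (10) tend to $0$ locally uniformly in $x$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

This section is not needed for Theorem 1. We follow Hairer and Mattingly's proof of Harris' theorem [HM]. Nonlinear versions of that argument appear in [SOS] and [ZZ]. As in [ZZ], which treats sublinear semigroups, the local input is a decrease of oscillation.

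Choose $R$ with $2b+e^{-\alpha}R<R$, and let $K=\{W\le R\}$. This compact set has nonempty interior. Let $D$ be a smooth bounded connected open set with $K\subset D$ and $\bar D\subset E$.

The Dirichlet heat kernel of $L$ in $D$ at time $1$ is continuous and strictly positive on $D\times D$ [F, Chapter 3, §7]. It is therefore bounded below on $K\times K$ by a positive constant. By the maximum principle, there is $\eta_0\in(0,1)$ such that
$$\min_Ku(s+1,\cdot)\ge\frac{\eta_0}{|K|}\int_Ku(s,z)\,dz\tag{11}$$
whenever $u\ge0$ and $\partial_tu\ge Lu$ on $[s,s+1]\times\bar D$.

With $M$ from $(*)$, define
$$\eta=\eta_0e^{-4\bar\kappa M},\qquad\beta=\min\Bigl\{\frac1M,\ \frac{\eta}{b+\max_{\bar D}W}\Bigr\},\qquad\rho=\max\Bigl\{1-\eta^2,\ \frac{2+\beta(2b+e^{-\alpha}R)}{2+\beta R}\Bigr\}.$$
All three numbers lie in $(0,1)$.

**Lemma 5.** *Let $s>0$ and $0<a\le M$. If $|h(s,\cdot)-k|\le a(1+\beta W)$ for a constant $k$, then $|h(s+1,\cdot)-k'|\le\rho a(1+\beta W)$ for some constant $k'$.*

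*Proof.* Apply Lemma 4 with $\theta=a\beta\le1$ and the constants $k\pm a$. This gives
$$|h(s+t,\cdot)-k|\le a(1+\beta b+\beta e^{-\alpha t}W)\qquad(t\ge0).\tag{12}$$
It suffices to prove that for all $x,y\in E$, with $S=W(x)+W(y)$,
$$h(s+1,x)-h(s+1,y)\le\rho a(2+\beta S).\tag{13}$$
Indeed, we can then take $k'=\sup_x\{h(s+1,x)-\rho a(1+\beta W(x))\}$.

*Case $S\ge R$.* By (12), the left side of (13) is at most $a\bigl(2+\beta(2b+e^{-\alpha}S)\bigr)$. The ratio of this quantity to $a(2+\beta S)$ decreases in $S$, and at $S=R$ it is at most $\rho$.

*Case $S<R$.* Now $x,y\in K$. By (12) and the choice of $\beta$, on $[s,s+1]\times\bar D$ we have $|h-k|\le m:=a(1+\eta)\le2M$. On this cylinder put
$$p=m+(h-k),\qquad q=m-(h-k),\qquad\tilde q=\frac{1-e^{-\bar\kappa q}}{\bar\kappa}.$$
Then $p,q\in[0,4M]$, $\ p+q=2m$, and $e^{-4\bar\kappa M}q\le\tilde q\le q$. Moreover,
$$(\partial_t-L)p\ge0,\qquad(\partial_t-L)\tilde q=\tfrac12e^{-\bar\kappa q}\,\nabla h^\top(\bar\kappa A-\bar A)\nabla h\ge0 .$$
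Applying (11) to $p$ and $\tilde q$ and adding gives $p(s+1,y)+q(s+1,x)\ge2m\eta$. Equivalently,
$$h(s+1,x)-h(s+1,y)\le2m(1-\eta)=2a(1-\eta^2),$$
which implies (13). ∎

Let $s_0=\alpha^{-1}\log(1/\beta)$. By $(*)$, $|h(s_0,\cdot)|\le M(1+\beta W)$. Iterating Lemma 5 and then using (12), we find constants $k_n$ such that
$$|h(t,\cdot)-k_n|\le C\rho^nW\qquad\text{for all }t\ge s_0+n,$$
with $C$ independent of $n$. Letting $t\to\infty$ at one fixed point gives $|c-k_n|\le C\rho^n$. Since $\omega$ is bounded by $(*)$, it follows that $\omega(t)\le Ce^{-\gamma t}$ for all $t\ge0$, with $\gamma=\log(1/\rho)$.

By (3), $W\le\delta\phi-\psi+C$, which gives the stated bound on $h-c$. The other three rates follow from (7), (9) and (10). ∎
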